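\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\title[Cyclic fundamental groups and exotic universal covers]{A short computer-free construction of signature-one symplectic four-manifolds with cyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmedov, Park, Sakall{\i} and Yeung proved that for every $m\ge2$ there is a minimal symplectic four-manifold with fundamental group $\Z/m$, Euler characteristic $43$, signature $1$ and exotic universal cover. Their proof rests on a coset enumeration in the Cartwright--Steger lattice and on a previously constructed small exotic manifold. We give a short proof that needs neither and uses no Luttinger surgery. We start with a classical complex surface, given by two equations, and sum it with two products of a circle and a mapping torus. The fundamental group is computed in a few lines.
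\end{abstract}

\maketitle

\section{Introduction}

We give a simpler proof of the following theorem, which is the main result of \cite{APSY}.

\begin{theorem}[Akhmedov--Park--Sakall{\i}--Yeung]\label{thm:main}
For every integer $m\ge2$ there is a closed minimal symplectic four-manifold $Z_m$ with
\[
\pi_1(Z_m)\cong\Z/m,\qquad (e,\sigma,\chi_h,c_1^2)(Z_m)=(43,1,11,89).
\]
Its universal cover $\widetilde Z_m$ is symplectic and is homeomorphic, but not diffeomorphic, to
\[
(22m-1)\CP^2\#(21m-1)\CPb .
\]
The deck transformations give a free symplectic $\Z/m$-action on $\widetilde Z_m$.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{APSY} starts from a nodal curve on the Cartwright--Steger surface \cite{CKY}. It needs the exact image of the fundamental group of this curve, which is determined in \cite{AY} by a machine enumeration of $3456$ cosets. It also needs the exotic manifold $X_{2,3}$ of \cite{ASY}. These inputs are followed by three symplectic sums, along surfaces of genus five, two and one, and by a lattice-theoretic argument for the parity of the cover. We know of no other proof of Theorem~\ref{thm:main}.

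The sequel \cite{APSY2} proves analogous theorems with the smaller invariants $(e,\sigma)=(35,1)$ and $(31,1)$. Both depend on the same coset enumeration. The first uses a sum with an Akhmedov--Park manifold \cite{AP}, itself built by a sum and six Luttinger surgeries. The second uses a sum, four Luttinger surgeries and a further calculation in the lattice. For earlier positive-signature examples with cyclic groups of even order, see \cite{BSS1,LT}.

\subsection*{What is new}
Our contribution is the proof; we do not improve the invariants of \cite{APSY2}. The proof applies one operation (Lemma~\ref{lem:op}) twice to one complex surface, whose properties are verified by hand (Lemma~\ref{lem:S}). It uses no arithmetic lattice, machine computation, Luttinger surgery or exotic building block. No parity lemma is needed, because a curve of square $-1$ survives the construction and lifts to the cover.

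The key point is that the union of a fibre and a section of square $-1$ can be smoothed so as to \emph{miss the section}. The loops of the section then lie on two disjoint symplectic surfaces. A sum along one surface imposes a relation $dad^{-1}=ab$, and a sum along the other makes $a$ and $d$ commute. Thus $b=1$, and the rest of the group collapses. We need only generators for the fundamental group of the complex surface, and never a presentation or any monodromy of its fibration.

The ingredients have a history. The complex surface is one of the quotients of Hirzebruch's surface \cite{Hi} studied by Ishida \cite{Is} and Bauer--Catanese \cite{BC}; for its fibration see \cite{CD,BSS2}. Akhmedov and Sakall{\i} \cite{AS} used these surfaces in genus-six symplectic sums. Products of a circle and a mapping torus serve as summands in \cite{Ak}, and monodromy is also the source of $\Z/m$ in \cite{APSY}. Killing generators by means of commutation relations from another summand is familiar from \cite{AP,BK}.

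\subsection*{Standard tools}
Minimal means containing no symplectic sphere of square $-1$. Besides the theorems of Freedman and Taubes, used in the usual way at the very end, we use three general results about closed connected symplectic four-manifolds.
\begin{itemize}
\item[(G)] \cite[Theorem 1.4]{Go}. Let $\Sigma_i\subset X_i$, $i=1,2$, be connected symplectic surfaces of opposite squares, identified by an orientation-preserving diffeomorphism. Glue their exteriors by a circle-bundle map that covers this identification and reverses the fibres. After the form on $X_2$ is rescaled, this \emph{sum} has a symplectic form that agrees with the given forms outside arbitrarily small neighbourhoods of the $\Sigma_i$.
\item[(U)] \cite[Theorem 1.1]{Us}. A sum along surfaces of positive genus is minimal if neither $X_i$ is an $S^2$-bundle and neither $X_i\setminus\Sigma_i$ contains a symplectic sphere of square $-1$.
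\item[(L)] \cite{Li}; see also \cite[Theorem 6]{ABBKP}. If $X$ is minimal and $b_2^+(X)>1$, then every embedded sphere of square $-1$ in a blow-up of $X$ is homologous, up to sign, to one of the exceptional spheres.
\end{itemize}

We write $[x,y]=xyx^{-1}y^{-1}$. \emph{Standard generators} of a closed oriented surface are the usual pairs of based loops $(x_i,y_i)$, one pair for each handle, with $x_i\cdot y_i=1$ and $\prod_i[x_i,y_i]=1$. Any two such systems differ by an orientation-preserving diffeomorphism, and the pairs may be permuted cyclically.

Suppose that two symplectic surfaces meet in one point, as the axes $\xi\eta=0$ do in $\mathbb C^2$. Replacing the node by $\xi\eta=\varepsilon$ gives their \emph{smoothing}, a symplectically embedded connected sum. Its inclusion is homotopic to the map that collapses the neck to the node. It therefore has standard generators that map to those of the first surface, followed by those of the second.

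\section{The complex surface}

\begin{lemma}\label{lem:S}
There is a closed K\"ahler surface $S$, minimal as a symplectic manifold, with $(e,\sigma)=(15,5)$, and a holomorphic map $f\colon S\to B$ onto a curve of genus two, such that:
\begin{enumerate}
\item a general fibre $F$ is connected of genus four;
\item $f$ has a holomorphic section $C$ with $C^2=-1$;
\item another fibre contains a smooth curve $R$ with $R^2=-1$ and $R\cap C=\emptyset$;
\item $\pi_1(C\cup F)\to\pi_1(S)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\CP^1\times\CP^1$ coordinates $(\lambda,z)$ and blow up the three points $(p,p)$, $p\in\{0,1,\infty\}$. The result $Y$ is the del Pezzo surface of degree five: $-K_Y$ is ample, $K_Y^2=5$ and $e(Y)=7$. Let $E_p$ be the exceptional curves, and let $V_p$, $H_p$, $\Delta$ be the proper transforms of $\{\lambda=p\}$, $\{z=p\}$, $\{z=\lambda\}$. These are ten spheres of square $-1$. Adding their classes shows that their union $D$ represents $-2K_Y$. The curve $E_p$ meets $V_p$, $H_p$ and $\Delta$, and $V_p$ meets $H_q$ for $q\ne p$. These $15$ nodes are the only intersections, and each sphere contains three of them.

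Let $\psi\colon S\to Y$ be the normal $(\Z/5)^2$-cover, branched along $D$, defined by
\[
u^5=\lambda(\lambda-1),\qquad w^5=z(z-1)(z-\lambda).
\]
The monodromy about a component of $D$ is the pair of orders of the two right-hand sides along it, taken modulo $5$:
\[
\begin{array}{cccccc}
V_0,V_1&E_0,E_1&V_\infty&E_\infty&H_0,H_1,\Delta&H_\infty\\ \hline
(1,0)&(1,2)&(-2,-1)&(-2,-3)&(0,1)&(0,-3)
\end{array}
\]
At each node the two vectors form a basis of $(\Z/5)^2$. Indeed, at $V_p\cap E_p$ their determinant is $2$ or $4$, and every other node pairs one of the first four columns with one of the last two. So a node has one preimage, near which $\psi$ is $(\xi,\eta)\mapsto(\xi^5,\eta^5)$. A smooth point of $D$ has five preimages, near which $\psi$ is $(\xi,\eta)\mapsto(\xi^5,\eta)$. In particular $S$ is smooth and connected.

The smooth part of $D$ has Euler characteristic $-10$, so $e(Y\setminus D)=7+10-15=2$. Counting preimages and using the ramification formula, we get
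\[
e(S)=25\cdot2+5\cdot(-10)+15=15,\qquad
K_S\equiv\psi^*\bigl(K_Y+\tfrac45D\bigr)\equiv-\tfrac35\,\psi^*K_Y .
\]
Hence $K_S^2=45$ and $\sigma(S)=(45-2\cdot15)/3=5$. Since $\psi$ is finite, $K_S$ is ample, and we choose a K\"ahler form in its class. By adjunction, a symplectic sphere of square $-1$ would have area $-1$. So $S$ is minimal.

Let $A$ be a component of $D$. Its reduced preimage $\widetilde A$ is a smooth fivefold cover of $A$, totally ramified over three points and unramified elsewhere, so it is connected of genus two. From $\psi^*A=5\widetilde A$ and $\deg\psi=25$ we get $\widetilde A^2=A^2=-1$.

Let $B$ be the smooth compact curve $u^5=\lambda(\lambda-1)$, which has genus two. Since $S$ is normal, the morphism $\lambda\colon S\to\CP^1$ factors through a morphism $f=(\lambda,u)\colon S\to B$. Where $\lambda\ne0,1,\infty$, the map $f$ is a submersion. Its fibre there is the fivefold cover $w^5=z(z-1)(z-\lambda)$ of the $z$-sphere, totally ramified over $0,1,\lambda,\infty$. This proves (1).

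Put $C=\widetilde H_0$ and $R=\widetilde V_0$. The function $\lambda$ has degree five on both $C$ and $B$, so $f|_C$ is an isomorphism. The map $f$ is constant on $R$, and $H_0\cap V_0=\emptyset$. This proves (2) and (3).

Finally, remove from $S$ the fibres with $\lambda=0,1,\infty$. What remains is a fibre bundle with connected fibre and a section, so its fundamental group is generated by loops in the fibre and in the section. This group maps onto $\pi_1(S)$, because the removed set has real codimension two. This proves (4).
\end{proof}

\begin{lemma}\label{lem:G}
The curve $C\cup F$ has a symplectic smoothing $G$ that is disjoint from $C$ and from $R$. It has genus six and square $1$.
\end{lemma}

\begin{proof}
Let $\theta$ be a holomorphic section of $\mathcal O(C+F)$ with divisor $C+F$. Near the node, choose holomorphic coordinates and a trivialization in which $\theta=\xi\eta$. The bundle has degree $(C+F)\cdot C=0$ on $C$. It therefore has a smooth section $\tau$ over $S$ that has no zero on $C$ and equals $1$ near the node. For small $\varepsilon>0$ put
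\[
G=\{\theta=\varepsilon\tau\}.
\]
Near the node, $G$ is the complex curve $\xi\eta=\varepsilon$. Elsewhere $\theta$ is transverse to zero, so $G$ is $C^1$-close to $C\cup F$. Thus $G$ is a symplectic smoothing, and it misses $R$. It misses $C$ because $\theta=0$ and $\tau\ne0$ there. Its genus is $2+4$ and its square is $-1+2+0$.
\end{proof}

\section{The operation}

\begin{lemma}\label{lem:op}
Let $X$ be a closed minimal symplectic four-manifold with $b_2^+>1$. Let $\Sigma\subset X$ be a connected symplectic surface of genus $h+1$ and square $n-2$, where $h,n\ge1$. Choose standard generators $(s,t),(x_1,y_1),\dots,(x_h,y_h)$ of $\Sigma$ and integers $k_1,\dots,k_h$. Then $X$ can be modified in an arbitrarily small neighbourhood of $\Sigma$ to give a closed minimal symplectic four-manifold $X'$ with
\[
e(X')=e(X)+n+4h,\qquad \sigma(X')=\sigma(X)-n,
\]
whose fundamental group is the quotient of $\pi_1(X)$ by the relations
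\begin{equation}\label{eq:rel}
[s,t]=[s,x_i]=[s,y_i]=1,\qquad tx_it^{-1}=x_iy_i^{k_i},\qquad ty_it^{-1}=y_ix_iy_i^{k_i}
\end{equation}
for $1\le i\le h$. A loop outside the neighbourhood represents in $X'$ the image of its class in $X$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a closed surface of genus $h$ with an area form and standard generators $(x_i,y_i)$. In the $i$th handle there are area-preserving Dehn twists $\alpha_i,\beta_i$, of suitable handedness and supported away from the base point, which act by
\[
\alpha_i\colon y_i\mapsto y_ix_i,\qquad \beta_i\colon x_i\mapsto x_iy_i
\]
and fix the other generators. The composite $\phi=\prod_i\beta_i^{k_i}\circ\alpha_i$ sends $x_i$ to $x_iy_i^{k_i}$ and $y_i$ to $y_ix_iy_i^{k_i}$.

Let $W$ be the product of a circle and the mapping torus of $\phi$. It is an aspherical $\Phi$-bundle over the torus, and $e(W)=\sigma(W)=0$ because of the circle factor. The area forms of fibre and base add to a symplectic form. The base point of $\Phi$ sweeps out a symplectic torus $T$ of square zero. Let $s$ be its loop along the circle factor and $t$ its loop in the mapping torus.

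The smoothing $\Sigma_W$ of $T\cup\Phi$ has genus $h+1$, square $2$, and standard generators $(s,t),(x_i,y_i)$. The usual presentation of $\pi_1(W)$ has these generators, the relations \eqref{eq:rel}, and the relation $\prod_i[x_i,y_i]=1$. The last relation follows from $[s,t]=1$ and the surface relation of $\Sigma_W$. Thus $\pi_1(W)$ is the quotient of $\pi_1(\Sigma_W)$ by \eqref{eq:rel}.

Blow up $n$ points of $\Sigma$, obtaining $\widehat X$ and a proper transform $\widehat\Sigma$ of square $-2$. Using (G), let $X'$ be the sum of $\widehat X$ and $W$ along $\widehat\Sigma$ and $\Sigma_W$, matching generators of the same name. The formulas for $e$ and $\sigma$ follow by additivity.

A punctured exceptional sphere is a disc in the exterior of $\widehat\Sigma$ bounded by a meridian. So in van Kampen's theorem for $X'$ we may kill the meridian in the groups of both exteriors and of their common boundary. These groups become $\pi_1(X)$, $\pi_1(W)$ and $\pi_1(\Sigma)$. Hence $\pi_1(X')$ is the pushout of
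\[
\pi_1(X)\longleftarrow\pi_1(\Sigma)\longrightarrow\pi_1(W),
\]
which is $\pi_1(X)$ modulo \eqref{eq:rel}. This identification is induced by inclusion of the exterior of $\widehat\Sigma$, which gives the assertion about loops.

By (L), every sphere of square $-1$ in $\widehat X$ has intersection number $\pm1$ with $\widehat\Sigma$. There is no such sphere in $W$, since $\pi_2(W)=0$. Neither summand is an $S^2$-bundle, since $b_2^+(\widehat X)>1$ and $W$ is aspherical. So $X'$ is minimal by (U).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Consider the pairwise disjoint surfaces $C,G,R\subset S$ of Lemmas~\ref{lem:S} and~\ref{lem:G}. Choose standard generators $(a,b),(c,d)$ of $C$ and $(x_2,y_2),\dots,(x_5,y_5)$ of $F$, all based at $C\cap F$. These twelve elements generate $\pi_1(S)$, and in this order they are the images of standard generators of $G$.

\subsection*{The construction}
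First apply Lemma~\ref{lem:op} to $C\subset S$, in a neighbourhood that misses $G$ and $R$. Here $b_2^+(S)\ge\sigma(S)=5$ and $h=n=1$. Take
\[
(s,t)=(c,d),\qquad (x_1,y_1)=(a,b),\qquad k_1=1.
\]
We obtain a minimal symplectic manifold $X$ with $(e,\sigma)=(20,4)$. The new relations are
\begin{equation}\label{eq:first}
[c,d]=[c,a]=[c,b]=1,\qquad dad^{-1}=ab,\qquad dbd^{-1}=bab.
\end{equation}

Now apply Lemma~\ref{lem:op} to $G\subset X$, in a neighbourhood that misses $R$. Here $b_2^+(X)\ge4$, $h=5$ and $n=3$. Take
\[
(s,t)=(a,b),\qquad (x_1,y_1)=(c,d),\qquad k_1=m,\qquad k_2=\dots=k_5=1.
\]
We obtain a minimal symplectic manifold $Z_m$ with
\[
e=20+3+20=43,\qquad \sigma=4-3=1.
\]
Thus $\chi_h=(e+\sigma)/4=11$ and $c_1^2=2e+3\sigma=89$. The new relations say that $a$ commutes with all the generators, and that
\begin{equation}\label{eq:second}
\begin{aligned}
bcb^{-1}&=cd^m,& bdb^{-1}&=dcd^m,\\
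bx_ib^{-1}&=x_iy_i,\qquad& by_ib^{-1}&=y_ix_iy_i\qquad(2\le i\le5).
\end{aligned}
\end{equation}

\subsection*{The fundamental group}
Since $a$ commutes with $d$, the relation $dad^{-1}=ab$ gives $b=1$. Then $dbd^{-1}=bab$ gives $a=1$. With $b=1$, the relations \eqref{eq:second} give in turn $d^m=1$, $c=1$, $y_i=1$ and $x_i=1$. So $\pi_1(Z_m)$ is generated by $d$, and $d^m=1$.

To see that $d$ has order exactly $m$, use the retraction $r=(f|_C)^{-1}\circ f\colon S\to C$ to define a surjection
\[
\rho\colon\pi_1(S)\xrightarrow{\ r_*\ }\pi_1(C)\longrightarrow\Z/m,\qquad a,b,c\mapsto0,\quad d\mapsto1 .
\]
Since $r$ is constant on $F$, we have $\rho(x_i)=\rho(y_i)=0$ for $2\le i\le5$. Hence $\rho$ respects \eqref{eq:first}, \eqref{eq:second} and all commutation relations. It therefore induces an isomorphism $\pi_1(Z_m)\cong\Z/m$.

\subsection*{The universal cover}
The symplectic form pulls back to $\widetilde Z_m$, and the deck group $\Z/m$ acts freely and preserves it. The cover is simply connected with $e=43m$ and $\sigma=m$, so
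\[
b_2^+(\widetilde Z_m)=22m-1,\qquad b_2^-(\widetilde Z_m)=21m-1 .
\]
The surface $R$ survives in $Z_m$. Since $r$ is constant on $R$, the homomorphism $\rho$ vanishes on $\pi_1(R)$. So $R$ lifts to a surface of square $-1$ in $\widetilde Z_m$. The intersection form of $\widetilde Z_m$ is thus odd, indefinite and unimodular, hence diagonal. Closed simply connected smooth four-manifolds with isomorphic intersection forms are homeomorphic \cite{Fr}, so $\widetilde Z_m$ is homeomorphic to $(22m-1)\CP^2\#(21m-1)\CPb$.

A closed symplectic four-manifold with $b_2^+>1$ has a nonzero Seiberg--Witten invariant \cite{Ta}. The standard manifold, with either orientation, is a connected sum of two manifolds with $b_2^+>0$, so all its Seiberg--Witten invariants vanish \cite{Wi}. The two manifolds are therefore not diffeomorphic. \qed

\begin{remark}
The same proof realizes $\Z/l\times\Z/m$, for all $l,m\ge1$, with the same characteristic numbers. In the second sum, use the monodromy $\beta_1^m\circ\alpha_1^l$ on the handle $(c,d)$. The first row of \eqref{eq:second} becomes $bcb^{-1}=cd^m$, $bdb^{-1}=d(cd^m)^l$. Once $b=1$, this says $d^m=c^l=1$, and $[c,d]=1$ by \eqref{eq:first}. The lower bound on the group comes from $\rho(c)=(1,0)$, $\rho(d)=(0,1)$, $\rho(a)=\rho(b)=0$. The surface $R$ still lifts, so the universal cover is an exotic $(22lm-1)\CP^2\#(21lm-1)\CPb$.
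\end{remark}

\end{document}
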